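\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\dH{\dim_{\mathcal H}}
\def\R{\mathbb R}
\def\e{\epsilon}
\def\supp{\operatorname{supp}}

\begin{document}

\title{Fourier decay on distance sets below the Falconer threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distance set
$$\Delta(E)=\{|x-y|:x,y\in E\}$$
of a compact set $E\subset\R^d$ is now known to have positive Lebesgue measure and positive Fourier dimension when $\dH(E)>\frac d2$. We show that for $d\ge3$ the second conclusion already holds when $\dH(E)>\frac{d-1}2$, and that this exponent is sharp in every odd dimension. As an application, the $k$-fold sum of $\Delta(E)$ contains an interval if $\dH(E)>\frac{d-1}2+\frac5{\sqrt k}$. We also prove that if $d\ge2$ and $\dH(E)>\frac d2+\frac1k$, then the $k$-fold product of a single pinned distance set has positive Lebesgue measure.
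\end{abstract}

\section{Introduction}

\subsection{Distance sets and their Fourier dimension}
Falconer (\cite{Fal85}) asked whether $\Delta(E)$ has positive Lebesgue measure for every compact $E\subset\R^d$, $d\ge2$, of Hausdorff dimension $\dH(E)>\frac d2$. Most of the work on this question goes through an observation of Mattila (\cite{Mat87}): the Fourier transform of the distance measure of $\mu$ is governed by
\begin{equation}\label{mattila}
r^{\frac{d-1}2}\int_{S^{d-1}}|\widehat\mu(r\omega)|^2\,d\omega .
\end{equation}
The Mattila integral is the square of the $L^2$-norm of this function. After partial results in \cite{Wol99}, \cite{Erd05}, \cite{DZ19}, \cite{GIOW20}, \cite{DORZ23} and elsewhere, the conjecture was proved by OpenAI (\cite{OAI26}; see also \cite{BIY26}, \cite{ILLLR26}).

A compact subset of $\R$ has \emph{positive Fourier dimension} if it carries a probability measure $\alpha$ with $|\widehat\alpha(r)|\lesssim|r|^{-\gamma}$ for some $\gamma>0$. This neither implies nor follows from positive Lebesgue measure. Burstein, Iosevich and Yavicoli (\cite{BIY26}) obtained it under Falconer's hypothesis, so the present state of knowledge is the following.

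\begin{theorem}[\cite{OAI26}, {\cite[Theorems 1.1 and 1.2]{BIY26}}]\label{known}
If $E\subset\R^d$, $d\ge2$, is compact and $\dH(E)>\frac d2$, then $\Delta(E)$ has positive Lebesgue measure and positive Fourier dimension.
\end{theorem}

For Lebesgue measure the exponent cannot be lowered. In Falconer's lattice examples, which have any dimension below $\frac d2$, the squared distances lie within $o(q^{-2})$ of $q^{-2}\mathbb Z$ for a sequence $q\to\infty$. This also rules out Fourier decay on the set of \emph{squared} distances. Our main result is that the distances themselves behave better, by half a dimension.

\begin{theorem}\label{main}
Suppose $E\subset\R^d$, $d\ge3$, is compact and $\dH(E)>\frac{d-1}2$. Then $\Delta(E)$ has positive Fourier dimension.
\end{theorem}

\begin{theorem}\label{sharp}
For every odd $d\ge3$ there is a compact set $E\subset\R^d$ with $\dH(E)=\frac{d-1}2$ such that no probability measure $\alpha$ on $\Delta(E)$ satisfies
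$$|\widehat\alpha(r)|\lesssim\frac1{\log(e+|r|)}.$$
\end{theorem}

Thus the threshold for positive Fourier dimension is exactly $\frac{d-1}2$ in odd dimensions. For even $d\ge4$ it lies in $[\frac d2-1,\frac{d-1}2]$, as one sees by placing the set of Theorem \ref{sharp} in a hyperplane.

The exponent $\frac{d-1}2$ is where the classical estimate \eqref{sph} below makes \eqref{mattila} bounded. That estimate gives no decay, however large the dimension is. To obtain decay we discard heavy tubes, as in \cite{GIOW20} and \cite{DORZ23}, and localize to small cubes by orthogonality along the remaining tubes, as in \cite{GLW26} and \cite{OAI26}. The point of our argument is the choice of these cubes. They are selected by a stopping time, for which the saving from localization always exceeds its cost.

\subsection{Sums of distance sets}
Liu (\cite{Liu17}) used a generalized Mattila integral to prove that the $k$-fold product $(\Delta(E))^k$ has positive Lebesgue measure when $\dH(E)>\frac d2+\frac1{4k-1}$. This is now contained in Theorem \ref{known}, but it leaves the question whether combining many distances allows one to pass below $\frac d2$. For the sums
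$$k\Delta(E)=\left\{\sum_{j=1}^k|x^j-y^j|:x^j,y^j\in E\right\}$$
the answer is yes.

\begin{theorem}\label{sums}
Suppose $E\subset\R^d$, $d\ge3$, is compact and $k\ge2$. Then $k\Delta(E)$ contains an interval if $\dH(E)>\frac{d-1}2+\frac5{\sqrt k}$.
\end{theorem}

By the lattice examples, nothing of this kind holds for sums of squared distances.

\subsection{Products of pinned distance sets}
Let $\Delta_x(E)=\{|x-y|:y\in E\}$. It is conjectured that $|\Delta_x(E)|>0$ for some $x\in E$ when $\dH(E)>\frac d2$. The published thresholds are $\frac54$ in the plane (\cite{GIOW20}) and $\frac d2+\frac14-\frac1{8d+4}$ for $d\ge3$ (\cite{DORZ23}). A short argument, again through Fourier decay, gives a pinned form of Liu's theorem whose exponent tends to the conjectured one.

\begin{theorem}\label{pinned}
Suppose $E\subset\R^d$, $d\ge2$, is compact, $k\in\mathbb Z^+$ and $\dH(E)>\frac d2+\frac1k$. Then
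$$\dH\{x\in\R^d:|(\Delta_x(E))^k|=0\}\le d-\dH(E)+\frac1k .$$
In particular $|(\Delta_x(E))^k|>0$ for some $x\in E$.
\end{theorem}

We do not settle the pinned conjecture, the exact exponent in Theorem \ref{main} for even $d$, or the product problem below $\frac d2$. We also do not claim that Theorem \ref{sums} is sharp.

\vskip.125in
{\bf Notations.} We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on the measures and exponents that have been fixed, but not on scales or frequencies. We use $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$ and
$$m=\frac{d-1}2,\qquad\omega_{xy}=\frac{x-y}{|x-y|}.$$
The closed $\delta$-neighborhood of a set $V$ is $V(\delta)$. It is called a $\delta$-tube if $V$ is a line, and a $(\delta,n)$-plate if $V$ is an affine $n$-plane.

\section{Frostman measures}
A compactly supported measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r$. A Borel set of dimension greater than $s$ carries such a probability measure. Its energies
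$$I_t(\mu)=\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y)$$
are finite for $t<s$, and
\begin{equation}\label{ball}
\int_{|\xi|\le R}|\widehat\mu(\xi)|^2\,d\xi\lesssim R^{d-s}.
\end{equation}
For any positive measure $\lambda$, the Fourier decay of the surface measure on $S^{d-1}$ gives Mattila's estimate
\begin{equation}\label{sph}
\int_{S^{d-1}}|\widehat\lambda(r\omega)|^2\,d\omega\le C_d\,r^{-m}I_m(\lambda).
\end{equation}
These facts can be found in \cite{Mat15}. We also need the following radial projection theorem. The original has the better factor $r^{-(s-n+1)}$ in place of $r^{-1}$.

\begin{theorem}[Ren {\cite[Theorem 1.13]{Ren23}}, in the form used in \cite{DORZ23}]\label{ren}
Let $1\le n\le d-1$ be an integer, $n-1<s\le n$, and let $\mu,\nu$ be $s$-Frostman probability measures on $\R^d$ with disjoint supports. For any $\eta_0,\e>0$ there is $\gamma_0>0$ with the following property. Given $0<\delta<r<1$, let $A$ be the set of pairs $(x,y)$ that lie in a common $(r,n)$-plate of $(\mu+\nu)$-measure at least $\delta^{\eta_0}$. Then there is a set $B$ with $\mu\times\nu(B)\lesssim\delta^{\gamma_0}$ such that
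$$\mu\{x\in T:(x,y)\notin A\cup B\}\lesssim r^{-1}\delta^{s-\e}$$
for every $y\in\supp\nu$ and every $\delta$-tube $T$ through $y$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Idea of the proof}
Let $\mu$ be $s$-Frostman with $s=m+\sigma$, and consider a frequency $r\approx R$. Cut $\mu$ into cubes of side $\rho$. On a $\rho$-cap of directions, the Fourier transforms of two pieces are almost orthogonal unless the cubes lie in one tube in that direction. If each tube contains at most $L$ cubes, \eqref{sph} bounds \eqref{mattila} by
$$L\sum_QI_m(\mu|_Q).$$

Fix a small $\kappa>0$ and let $\rho$ be the \emph{last} scale at which $\mu(Q)\ge R^{-\kappa}\rho^m$. The sum of the energies is then about $R^{-\kappa}$ or less. There are two bounds for $L$. Trivially $L\lesssim\rho^{-1}$. Also, by Theorem \ref{ren}, a typical tube has mass at most about $\rho^s$, which gives $L\lesssim R^\kappa\rho^\sigma$. Whatever $\rho$ turns out to be,
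$$LR^{-\kappa}\lesssim\min\{\rho^{-1}R^{-\kappa},\rho^\sigma\}\le R^{-\frac{\kappa\sigma}{1+\sigma}}.$$
It remains to discard the atypical tubes in such a way that one measure serves for all $R$.

\subsection{Rigorous proof}
If $\dH(E)>\frac d2$, Theorem \ref{known} applies. If $\dH(E\cap H)>m$ for some hyperplane $H$, it applies inside $H$, since $d-1\ge2$. We assume that neither case occurs and, after a similarity, that $E\subset[0,1)^d$.

Fix $s\in(m,\dH(E))$ and put
$$\sigma=s-m\in(0,\tfrac12),\qquad n=\lceil d/2\rceil .$$
Then $n-1<s<n\le d-1$. Any $s$-Frostman measure on $E$ vanishes on hyperplanes, and hence on $n$-planes. Restrict one to two small balls and normalize. This gives $s$-Frostman probability measures $\mu,\nu$ on $E$ with disjoint supports, such that all the directions $\omega_{xy}$, $x\in\supp\mu$, $y\in\supp\nu$, lie in a cap $\Omega\subset S^{d-1}$ of radius $\frac1{10}$.

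We first remove the pairs that Theorem \ref{ren} does not control. Let
$$\eta=\frac{s-n+1}{20},\qquad r_j=2^{-3^j},$$
and let $A_j$ be the set of pairs in $[0,1)^d\times[0,1)^d$ that lie in a common $(r_j,n)$-plate of $(\mu+\nu)$-measure at least $r_j^\eta$.

\begin{lemma}\label{filter}
There is a decreasing sequence of sets $\Gamma_j\subset[0,1)^d\times[0,1)^d$, $j\ge j_0$, such that $\Gamma_j$ is a union of products of dyadic cubes of side $r_j$ and is disjoint from $A_j$. Moreover $\Gamma=\bigcap_j\Gamma_j$ satisfies
$$\mu\times\nu(\Gamma)>0,\qquad\mu\times\nu(\Gamma_j\setminus\Gamma)\lesssim r_j^\eta .$$
\end{lemma}

This is a version of the heavy-plate filter of \cite{OAI26}. The use of its power tail to compare all frequencies with one measure comes from \cite{BIY26}. We give a proof in Section \ref{pffilter}. The main estimate is the following.

\begin{proposition}\label{key}
There is $\gamma>0$ such that for every large $R$ one can find a Borel function $0\le w_R\le1$ with
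\begin{equation}\label{L1}
\iint|w_R-1_\Gamma|\,d\mu\,d\nu\lesssim R^{-\gamma}
\end{equation}
and, for $R/2\le r\le2R$,
\begin{equation}\label{decay}
\left|\iint e^{-ir|x-y|}\,|x-y|^{-m}\,w_R(x,y)\,d\mu(x)\,d\nu(y)\right|\lesssim R^{-\sigma^2/15}.
\end{equation}
\end{proposition}

Define a nonzero finite measure $\alpha$ on $\Delta(E)$ by
\begin{equation}\label{alpha}
\int f\,d\alpha=\iint_\Gamma f(|x-y|)\,|x-y|^{-m}\,d\mu(x)\,d\nu(y).
\end{equation}
The weight $|x-y|^{-m}$ is bounded on the supports. So the proposition with $R=r$ gives $|\widehat\alpha(r)|\lesssim r^{-\gamma}+r^{-\sigma^2/15}$, which proves Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{key}]
Put
$$\kappa=\frac\sigma3,\qquad\e=\frac{\kappa\sigma}{20d},$$
and choose $j$ with $R^{-\e}\le r_j<R^{-\e/3}$.

\vskip.1in
{\it Step 1. The stopping time.} Call a dyadic cube $Q\subset[0,1)^d$ of side $\ell(Q)$ \emph{dense} if
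$$\mu(Q)\ge R^{-\kappa}\ell(Q)^m .$$
The unit cube is dense. By the Frostman condition a dense cube has $\ell(Q)^\sigma\gtrsim R^{-\kappa}$, that is, $\ell(Q)\gtrsim R^{-1/3}$. So every point lies in a smallest dense cube. Let $X_\rho$ be the set of points for which this cube has side $\rho$.

A dyadic cube of side less than $\rho$ that meets $X_\rho$ is not dense. This has two consequences. First, $\mu(X_\rho)\lesssim\rho^{-d}R^{-\kappa}$, so the sets $X_\rho$ with $\rho>R^{-\kappa/(2d)}$ have total mass $\lesssim R^{-\kappa/2}$. From now on $\rho$ runs over the remaining $O(\log R)$ dyadic values,
\begin{equation}\label{range}
R^{-1/3}\lesssim\rho\le R^{-\kappa/(2d)}<r_j .
\end{equation}
Second, $\mu(X_\rho\cap B(x,t))\lesssim R^{-\kappa}t^m$ for $t\lesssim\rho$. Use this for dyadic $t\ge R^{-1/3}$, and the Frostman condition for smaller $t$. For every cube $Q$ of side $\rho$ and every $x\in Q$ we get
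\begin{equation}\label{local}
\int_{X_\rho\cap Q}|x-x'|^{-m}\,d\mu(x')\lesssim R^{-\kappa}\log R .
\end{equation}

\vskip.1in
{\it Step 2. The function $w_R$.} For each $\rho$ take a boundedly overlapping smooth partition of unity $\{\chi_\vartheta\}$ on $S^{d-1}$. Here $\chi_\vartheta\ge0$ is supported within $2\rho$ of a point $\omega_\vartheta$, and its derivatives of order $l$ are $O(\rho^{-l})$. Keep only the $\vartheta$ for which $\supp\chi_\vartheta$ meets $\Omega$.

For a dyadic cube $Q$ of side $\rho$, let $T(Q,\vartheta)$ be the $C_0\rho$-tube around the line through the center of $Q$ in the direction $\omega_\vartheta$, where $C_0=C_0(d)$ is large. Call $(Q,\vartheta)$ \emph{light} if
$$\mu(T(Q,\vartheta))\le R^{4\e}\rho^s .$$
With $Q_\rho(x)$ the dyadic cube of side $\rho$ containing $x$, define
$$b_Q=\sum_{\vartheta:\,(Q,\vartheta)\text{ light}}\chi_\vartheta,\qquad
w_R(x,y)=1_{\Gamma_j}(x,y)\sum_\rho1_{X_\rho}(x)\,b_{Q_\rho(x)}(\omega_{xy}).$$

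\vskip.1in
{\it Step 3. Proof of \eqref{L1}.} Fix $\rho$ and apply Theorem \ref{ren} with $\delta=\rho$, $r=r_j$ and $\eta_0=\eta\e/3$. Since $\rho^{\eta_0}\ge R^{-\eta_0}\ge r_j^\eta$, the set $A$ of that theorem does not meet $\Gamma_j$.

Fix $y\in\supp\nu$, and cover $\supp\mu$ by $\rho$-tubes $T$ through $y$ whose directions form a net of spacing comparable to $\rho$. As $y$ is at distance $\gtrsim1$ from $\supp\mu$, the thickened tubes $CT$ have bounded overlap on $\supp\mu$, for any fixed $C$.

Suppose $x\in T\cap\supp\mu$ and $b_{Q_\rho(x)}(\omega_{xy})\ne1$. Then $\omega_{xy}\in\supp\chi_\vartheta$ for some $\vartheta$ such that $(Q_\rho(x),\vartheta)$ is not light. The part of $T(Q_\rho(x),\vartheta)$ in the unit cube lies in $CT$, so $\mu(CT)>R^{4\e}\rho^s$. There are $\lesssim R^{-4\e}\rho^{-s}$ such tubes $T$. In each of them, the points $x$ with $(x,y)\in\Gamma_j\setminus B$ have mass $\lesssim r_j^{-1}\rho^{s-\e}\le R^{2\e}\rho^s$. Integrating in $y$,
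$$\mu\times\nu\{(x,y)\in\Gamma_j:b_{Q_\rho(x)}(\omega_{xy})\ne1\}\lesssim R^{-2\e}+\rho^{\gamma_0}.$$
Sum over $\rho$ in the range \eqref{range}, and add the mass discarded in Step 1 and the mass of $\Gamma_j\setminus\Gamma$. This gives \eqref{L1}.

\vskip.1in
{\it Step 4. Passing to the sphere.} Let $z=x-y$ with $x\in\supp\mu$ and $y\in\supp\nu$. The only critical point of $\omega\mapsto\omega\cdot z$ near $\Omega$ is $\omega_{xy}$, and it is nondegenerate. By stationary phase (\cite[Theorem 7.7.5]{Hor}), there is a constant $c_d\ne0$ such that
\begin{equation}\label{phase}
c_d\,r^m\int e^{-ir\omega\cdot z}\,b_Q(\omega)\,d\omega=e^{-ir|z|}\,|z|^{-m}\,b_Q(\omega_{xy})+O(R^{-1/3}).
\end{equation}
Indeed, after multiplication by $r^m$, the term of order $l$ in the expansion is $O((r\rho^2)^{-l})$ and the remainder after $N$ terms is $O(r^m(r\rho^2)^{-N})$. Since $r\rho^2\gtrsim R^{1/3}$, it suffices to take $N$ large.

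Write $1_{\Gamma_j}(x,y)=\sum_P1_P(x)1_{Y_P}(y)$, where $P$ runs over the at most $R^{d\e}$ dyadic cubes of side $r_j$. For fixed $P$ and $\rho$ put
$$\mu_Q=\mu|_{Q\cap P\cap X_\rho},\qquad g_{P,\rho}(\omega)=\sum_Qb_Q(\omega)\,\widehat{\mu_Q}(r\omega),$$
where $Q$ runs over the dense cubes of side $\rho$. By \eqref{phase}, the integral in \eqref{decay} equals
$$c_d\,r^m\sum_{P,\rho}\int g_{P,\rho}(\omega)\,\overline{\widehat{\nu|_{Y_P}}(r\omega)}\,d\omega+O(R^{-1/3}).$$
Since $I_m(\nu)<\infty$, Cauchy--Schwarz and \eqref{sph} bound it by
\begin{equation}\label{reduced}
\lesssim\sum_{P,\rho}\left(r^m\int|g_{P,\rho}|^2\,d\omega\right)^{1/2}+R^{-1/3}.
\end{equation}

\vskip.1in
{\it Step 5. Orthogonality.} By the bounded overlap of the caps,
\begin{equation}\label{caps}
\int|g_{P,\rho}|^2\,d\omega\lesssim\sum_\vartheta\int\chi_\vartheta(\omega)^2\,\Big|\sum_{Q:\,(Q,\vartheta)\text{ light}}\widehat{\mu_Q}(r\omega)\Big|^2d\omega .
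\end{equation}
Expand the square and consider cubes $Q,Q'$ with $Q'\not\subset T(Q,\vartheta)$. For $x\in Q$, $x'\in Q'$ and $\omega\in\supp\chi_\vartheta$, the component of $x-x'$ orthogonal to $\omega$ has length at least $\rho$, provided $C_0$ is large. After rescaling the cap to unit size, the phase $r\omega\cdot(x-x')$ becomes $r\rho^2\psi$, where $|\nabla\psi|\gtrsim1$ and the derivatives of $\psi$ of order at least two are bounded. Integration by parts gives
$$\int\chi_\vartheta(\omega)^2\,e^{-ir\omega\cdot(x-x')}\,d\omega=O(R^{-N})$$
for every $N$. The same holds with $Q$ and $Q'$ exchanged, and all these terms together are negligible.

In the remaining terms, each $Q$ is paired only with dense cubes of side $\rho$ contained in the light tube $T(Q,\vartheta)$. Such a cube has $\mu$-measure at least $R^{-\kappa}\rho^m$. Their number is therefore at most
$$L\lesssim\min\{\rho^{-1},\,R^{4\e+\kappa}\rho^\sigma\}.$$
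Apply $2|uv|\le|u|^2+|v|^2$ to these terms of \eqref{caps}, and then use \eqref{sph} and \eqref{local}. Up to a negligible error,
$$r^m\int|g_{P,\rho}|^2\,d\omega\lesssim L\sum_QI_m(\mu_Q)\lesssim R^{4\e}\min\{\rho^{-1}R^{-\kappa},\rho^\sigma\}\log R .$$
Since $\sigma<\frac12$,
$$\min\{\rho^{-1}R^{-\kappa},\rho^\sigma\}\le(\rho^{-1}R^{-\kappa})^{\frac\sigma{1+\sigma}}(\rho^\sigma)^{\frac1{1+\sigma}}=R^{-\frac{\kappa\sigma}{1+\sigma}}\le R^{-2\kappa\sigma/3}.$$
There are $\lesssim R^{d\e}\log R$ pairs $(P,\rho)$, and $(d+2)\e\le\kappa\sigma/12$. Hence \eqref{reduced} is
$$\lesssim R^{(d+2)\e-\kappa\sigma/3}\log^2R+R^{-1/3}\lesssim R^{-\sigma^2/12}\log^2R,$$
which proves \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
Now $m$ is a positive integer and $\R^d=\R^m\times\R^{m+1}$. The construction rests on the identity
\begin{equation}\label{lenz}
|(x',p)-(q,y'')|^2=|x'-q|^2+|y''-p|^2,
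\end{equation}
which also underlies Lenz's configuration (see \cite{Erd60}). If $y''$ stays on a sphere centered at $p$, the distance depends on $x'$ alone. Both points still have $m$ degrees of freedom. We impose this configuration on each pair of pieces of $E$ in turn.

For measures $\lambda$ on the closed unit ball, let
$$J(\lambda)=\iint\frac{d\lambda(x)\,d\lambda(y)}{|x-y|^m\log^2(10/|x-y|)}.$$
This functional is lower semicontinuous under weak convergence. A set carrying a nonzero measure with $J<\infty$ has dimension at least $m$.

If $\lambda(B(x,r))\le Mr^m$ for all $x$ and $r$, the pairs with $|x-y|\le\delta$ contribute $O(M^2/\log\frac1\delta)$ to $J(\lambda)$. Therefore
\begin{equation}\label{cont}
\text{$J$ is weakly continuous on measures with a common $m$-Frostman constant.}
\end{equation}

By a \emph{test function} we mean a nonnegative finite sum $F(t)=\sum_uc_ue^{iut}$ with real frequencies $u$. Put
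$$\|F\|_*=\sum_u\frac{|c_u|}{\log(e+|u|)}.$$
For compact sets $X,Y$ write $\Delta(X,Y)=\{|x-y|:x\in X,\ y\in Y\}$.

\begin{lemma}\label{step}
Let $U,V$ be disjoint closed balls and $\e>0$. Let $\lambda$ have a continuous density with compact support in an open subset $W$ of the unit ball. Then there are a measure $\lambda'$ with the same properties and a test function $F$ such that
$$J(\lambda')<J(\lambda)+\e,\qquad|\lambda'(W)-\lambda(W)|<\e,\qquad\|F\|_*<\e,$$
and $F>1$ on $\Delta(U\cap\supp\lambda',V\cap\supp\lambda')$.
\end{lemma}

\begin{proof}
We perform finitely many replacements. In each one, the new measure is taken from a sequence that converges weakly to the current measure and has a common $m$-Frostman constant. This constant may grow from one replacement to the next. By \eqref{cont}, each replacement changes $J$ and the total mass as little as we wish. Each also keeps the support of every piece within an arbitrarily small neighborhood of its previous support. So the strict inequalities already obtained on these supports persist.

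Using a continuous partition of unity, write $\lambda=\lambda_0+\lambda_1+\lambda_2$, where $\supp\lambda_1$ misses $V$, $\supp\lambda_2$ misses $U$, and $\supp\lambda_0$ misses both. Replace $\lambda_1$ and $\lambda_2$ by finite Riemann sums
$$\sum_pf_p(x')\,dx'\times\delta_p,\qquad\sum_q\delta_q\times g_q(y'')\,dy'',$$
where $p\in\R^{m+1}$, $q\in\R^m$, and $f_p,g_q$ are continuous. Treat the pairs $(p,q)$ one after another, as follows.

\vskip.05in
(i) Replace $g_q\,dy''$ by a Riemann sum in polar coordinates around $p$. It is supported on finitely many $m$-dimensional spheres $|y''-p|=\varrho$, $\varrho>0$.

\vskip.05in
(ii) For each of these radii in turn, put $D(x')=(|x'-q|^2+\varrho^2)^{1/2}$ and take the multiple of the Fej\'er kernel
$$\phi(t)=\frac2N\sum_{|l|<N}\Big(1-\frac{|l|}N\Big)e^{ilt}\ge0,\qquad\phi(0)=2 .$$
Let $h\ge0$ be continuous and $2\pi$-periodic, with mean one and $\supp h\subset\{\phi>1\}$. Replace $f_p$ by $f_p\,h(RD)$ with $R$ large.

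These densities are bounded uniformly in $R$. They converge weakly to $f_p$ by the Riemann--Lebesgue lemma, because $D$ maps absolutely continuous measures to absolutely continuous measures. By \eqref{lenz}, the test function $\phi(Rt)$ exceeds $1$ at all distances between the new $p$-piece and the sphere of radius $\varrho$. Its norm is at most $\frac2N+\frac2{\log R}$, which is as small as we wish if we choose first $N$ and then $R$.

\vskip.05in
(iii) Mollify the $q$-piece inside $\{q\}\times\R^{m+1}$, so that it has a continuous density $g_q$ again.

\vskip.05in
Let $F$ be the sum of all the test functions from (ii). The number of pairs $(p,q)$ is fixed at the start, and the radii for a given pair are fixed before its test functions are chosen. So we can arrange that $\|F\|_*<\e$. Also $F>1$ at all distances between the supports of the modified $\lambda_1$ and $\lambda_2$. A final mollification in $\R^d$ produces $\lambda'$.
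\end{proof}

List the pairs of disjoint closed balls with rational centers and radii as $(U_i,V_i)$, $i\ge1$, with each pair occurring infinitely often. Let $K_0$ be the closed unit ball, and let $\lambda^0$ be a probability measure with continuous density supported in its interior.

Given $K_{i-1}$ and $\lambda^{i-1}$, apply Lemma \ref{step} to $(U_i,V_i)$, with $\e=4^{-i}$ and $W$ the interior of $K_{i-1}$. This gives $\lambda^i$ and $F_i$. By compactness, $\supp\lambda^i$ has a compact neighborhood $K_i\subset K_{i-1}$ such that $F_i>1$ on $\Delta(U_i\cap K_i,V_i\cap K_i)$.

Let $E=\bigcap_iK_i$. Any weak limit point of the $\lambda^i$ is a nonzero measure on $E$ with $J<\infty$, so $\dH(E)\ge m$. Suppose that $\alpha$ is a finite measure on $\Delta(E)$ with $|\widehat\alpha(r)|\lesssim1/\log(e+|r|)$. Then
$$\alpha\big(\Delta(U_i\cap E,V_i\cap E)\big)\le\int F_i\,d\alpha\lesssim\|F_i\|_*<4^{-i}.$$
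Since each pair of balls recurs, all these sets are $\alpha$-null. They cover $\Delta(E)\setminus\{0\}$, and $\alpha$ has no atoms because $\widehat\alpha\to0$. Thus $\alpha=0$. Finally, Theorem \ref{main} forces $\dH(E)=m$.

\section{Proof of Theorem \ref{sums}}
By Steinhaus's theorem, it suffices to show that $|l\Delta(E)|>0$ for $l=\lfloor k/2\rfloor$. In the two cases excluded at the beginning of the rigorous proof in Section \ref{secmain}, this follows from Theorem \ref{known}.

Otherwise, carry out that proof with $\sigma>5/\sqrt k$. Let $\alpha$ be as in \eqref{alpha}, and define $\alpha_R$ in the same way with $w_R$ in place of $1_\Gamma$. For dyadic $R$, let $P_R$ be the Littlewood--Paley operator with multiplier supported in $R/2\le|r|\le2R$. By \eqref{L1}, \eqref{decay} and Plancherel, the $l$-fold convolutions satisfy
$$\|P_R(\alpha^{*l}-\alpha_R^{*l})\|_{L^1}\lesssim R^{-\gamma},\qquad\|P_R\,\alpha_R^{*l}\|_{L^2}\lesssim R^{\frac12-\frac{l\sigma^2}{15}}.$$
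Since $l\ge k/3$, we have $l\sigma^2/15>\frac59$, so both bounds are summable in $R$. Hence $\alpha^{*l}$ has a density in $L^1+L^2$. It is a nonzero measure on $l\Delta(E)$, and the theorem follows.

\section{Proof of Theorem \ref{pinned}}
We use the Kolmogorov--Seliverstov--Plessner linearization, in the way it is used for the Schr\"odinger maximal function in \cite{BBCR11}.

The exceptional set $Z$ is Borel, since $x\mapsto|(\Delta_x(E))^k|$ is upper semicontinuous. Suppose its dimension exceeds $d-\dH(E)+\frac1k$. This number is less than $\frac d2$, so we can choose
$$s<\dH(E),\qquad0<t<\min\{\dH(Z),d/2\},\qquad s+t>d+\frac1k .$$
Take an $s$-Frostman probability measure $\mu$ on $E$ and a probability measure $\nu$ on $Z$ with $I_t(\nu)<\infty$. After restriction we may assume that they are supported in disjoint closed balls. Let $\chi\in C_0^\infty$ be real, equal to $1$ on $\supp\mu$, and vanish near the ball that contains $\supp\nu$.

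\begin{lemma}\label{kernel}
For $x,x'\in\supp\nu$, $R\ge1$ and $\tau,\tau'\in[R,2R]$,
$$\left|\int|x-y|^{i\tau}\,|x'-y|^{-i\tau'}\,\chi(y)^2\,dy\right|\lesssim(1+R|x-x'|)^{-d/2}.$$
\end{lemma}

The proof is in Section \ref{pfkernel}. Put
$$H(x,\tau)=\int|x-y|^{i\tau}\,d\mu(y).$$
For Borel functions $\tau(x)\in[R,2R]$ and $|c(x)|\le1$, let
$$G(y)=\chi(y)\int c(x)\,|x-y|^{i\tau(x)}\,d\nu(x).$$
Since $t<\frac d2$, Lemma \ref{kernel} gives $\|G\|_{L^2}^2\lesssim R^{-t}I_t(\nu)$. Integration by parts gives $|\widehat G(\xi)|\lesssim|\xi|^{-N}$ for $|\xi|\ge CR$ and every $N$. By Parseval, Cauchy--Schwarz and \eqref{ball},
$$\left|\int c(x)H(x,\tau(x))\,d\nu(x)\right|=\left|\int G\,d\mu\right|\lesssim R^{\frac{d-s-t}2}.$$
As $\tau(x)$ and $c(x)$ are arbitrary,
$$\int\sup_{R\le\tau\le2R}|H(x,\tau)|\,d\nu(x)\lesssim R^{\frac{d-s-t}2}.$$

Choose $\beta$ with $\frac1{2k}<\beta<\frac{s+t-d}2$. Multiplying by $R^\beta$ and summing over dyadic $R$, we find that $|H(x,\tau)|\le C_x|\tau|^{-\beta}$ for $\nu$-almost every $x$. For such $x$ we have $H(x,\cdot)^k\in L^2(\R)$. So the $k$-fold convolution of the image of $\mu$ under $y\mapsto\log|x-y|$ is absolutely continuous. Exponentiating gives $|(\Delta_x(E))^k|>0$, which contradicts $x\in Z$.

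\section{Proof of Lemma \ref{filter}}\label{pffilter}
Put $\lambda=\mu+\nu$. We consider only $n$-planes that meet $[-1,2]^d$, with a standard metric on this compact family, and we intersect all plates with the unit cube.

Suppose $V,V'$ are at distance at least $t\ge\delta$. The component normal to $V'$ of a point of $V$ is an affine function on $V$ of size $\gtrsim t$. Hence $V(\delta)\cap V'(\delta)$ lies in the $O(\delta/t)$-neighborhood of an $(n-1)$-plane. By the Frostman condition,
\begin{equation}\label{cross}
\lambda(V(\delta)\cap V'(\delta))\lesssim(\delta/t)^{s-n+1}=(\delta/t)^{20\eta}.
\end{equation}

Let $r=r_j$ be small, and call $V$ \emph{heavy} if $\lambda(V(r))\ge r^\eta$. Take a maximal $r^{3/4}$-separated family $V_1,\dots,V_M$ of heavy planes. By \eqref{cross}, the plates $V_i(r)$ have pairwise intersections of mass $\lesssim r^{5\eta}$. If there were $\lceil4r^{-\eta}\rceil$ of them, their union would have mass at least $4-O(r^{3\eta})>2$. Hence $M\lesssim r^{-\eta}$.

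Let $\tilde A_j$ be the union of the products of dyadic cubes of side $r$ that meet $A_j$. If $(x,y)\in\tilde A_j$, then $x,y\in V_i(Cr^{3/4})$ for some $i$. Let $S$ be the union of the sets $V_i(Cr^{3/4})\cap V_{i'}(Cr^{3/4})$ over the pairs of planes at distance at least $r^{1/2}$. By \eqref{cross},
$$\mu(S)\lesssim M^2r^{5\eta}\lesssim r^{3\eta}.$$

If $x\notin S$, all the planes with $x\in V_i(Cr^{3/4})$ are within $r^{1/2}$ of one another. Since $r_{j-1}=r^{1/3}$, the point $x$ and the whole section $\{y:(x,y)\in\tilde A_j\}$ lie in a single $(r_{j-1},n)$-plate $H_x$.

This has two consequences. First, $\lambda$ vanishes on $n$-planes, so by compactness the largest mass of an $(r_{j-1},n)$-plate tends to zero. Thus $\mu\times\nu(\tilde A_j)\to0$. Second, either $\lambda(H_x)<r_{j-1}^\eta$, or $(x,y)\in A_{j-1}$ for every $y\in H_x$. Thus
$$\mu\times\nu(\tilde A_j\setminus\tilde A_{j-1})\lesssim r_{j-1}^\eta .$$

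Let $\Gamma_j$ be the complement of $\tilde A_{j_0}\cup\dots\cup\tilde A_j$. Then
$$\mu\times\nu(\Gamma_j\setminus\Gamma)\le\sum_{i>j}\mu\times\nu(\tilde A_i\setminus\tilde A_{i-1})\lesssim r_j^\eta,$$
and $\mu\times\nu(\Gamma)\ge\frac12$ if $j_0$ is large.

\section{Proof of Lemma \ref{kernel}}\label{pfkernel}
Denote
$$\phi(y)=\tau\log|x-y|-\tau'\log|x'-y|,\qquad\ell=R|x-x'|+|\tau-\tau'|.$$
We may assume $\ell\ge1$. All derivatives of $\phi/\ell$ are uniformly bounded near $\supp\chi$. Put
$$\xi=\tau\frac{y-x}{|y-x|^2},\qquad\xi'=\tau'\frac{y-x'}{|y-x'|^2},\qquad\mathcal Q(\xi)=|\xi|^2I-2\,\xi\otimes\xi .$$
Then
$$\nabla\phi=\xi-\xi',\qquad\nabla^2\phi=\frac{\mathcal Q(\xi)}\tau-\frac{\mathcal Q(\xi')}{\tau'}=\Big(\frac1\tau-\frac1{\tau'}\Big)\mathcal Q(\xi)+O(|\xi-\xi'|).$$
Inversion is bi-Lipschitz on compact sets that avoid the origin. So $|x-x'|\lesssim|\xi/\tau-\xi'/\tau'|$, and therefore
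$$\ell\lesssim|\xi-\xi'|+|\tau-\tau'|.$$

Suppose $|\nabla\phi(y)|\le c\ell$, with $c$ small. Then $|\tau-\tau'|\gtrsim\ell$. The matrix $\mathcal Q(\xi)$ is $|\xi|^2$ times a reflection, and $|\xi|$ is comparable to $R$. So every singular value of $\nabla^2\phi(y)$ is $\gtrsim\ell$.

Hence $\supp\chi$ is covered by boundedly many small balls, on each of which either the gradient or the Hessian determinant of $\phi/\ell$ is bounded away from zero. Integration by parts in the first case, and stationary phase in the second (\cite[Section 7.7]{Hor}), give the bound $O(\ell^{-d/2})$.

\end{document}
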